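\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\An}{\mathfrak{A}_n}
\newcommand{\ee}{\mathbf{e}}

\begin{document}

\title{The spectral Torelli problem for graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the spectrum of the Albanese torus of a graph does not determine the graph, however high its connectivity. We give two constructions, one of which yields trivalent graphs. For tropical curves we prove that a very general Jacobian is determined by its spectrum, and that in every genus at least $9$ the exceptions contain a locus of codimension $17$. We also find exponentially large isospectral families.
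\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problems and results}
The Torelli theorem for graphs (\cite{CV}, \cite{SW}) says that a $3$-connected graph $\Gamma$ can be recovered from its lattice of integral flows $\Lambda(\Gamma)=H_1(\Gamma,\Z)$. Equivalently, it can be recovered from the flat torus $H_1(\Gamma,\R)/\Lambda(\Gamma)$, known as the Albanese torus or the tropical Jacobian (\cite{KS}, \cite{MZ}).

\medskip

\noindent{\it Context.}
Bacher, de la Harpe and Nagnibeda studied $\Lambda(\Gamma)$ in \cite{BHN}, together with the lattice of integral cuts $N(\Gamma)$. They showed that the minimal norm of $\Lambda(\Gamma)$ is the girth of $\Gamma$, that its determinant counts spanning trees, and that it is even exactly when $\Gamma$ is bipartite. They could not find two $3$-connected graphs with isometric flow lattices, and the Torelli theorem later showed that there are none. A reconstruction algorithm is given in \cite{DG}.

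The three invariants just listed depend only on the theta series
$$
\theta_{\Lambda(\Gamma)}(q)=\sum_{x\in \Lambda(\Gamma)}q^{|x|^2},
$$
which carries the same information as the Laplace spectrum of the Albanese torus. This leads to the spectral form of the Torelli problem: is the theta series enough to recover a $3$-connected graph? If not, does it help to assume higher connectivity, or to add the theta series of $N(\Gamma)$?

For arbitrary lattices the situation is well understood. The first isospectral tori, of dimension $16$, were pointed out by Milnor \cite{Mil}. Schiemann showed that examples exist in dimension $4$ but not in dimension $3$ (\cite{Sch1}, \cite{Sch2}), and Conway and Sloane found a family of them \cite{CS}. Wolpert proved that a general flat torus is determined by its spectrum \cite{Wol}. In rank $g\geq 4$ these results do not decide our problem, because the flow lattices of metric graphs depend on only $3g-3$ of the $g(g+1)/2$ parameters (see \cite{BMV}). To our knowledge, no pair of non-isomorphic $3$-connected graphs with isospectral Albanese tori was known.

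\medskip

\noindent{\it The main result.}
We answer both questions in the negative. Theorem~\ref{main} produces, for every $r$, exponentially large families of pairwise non-isomorphic, simple, $r$-connected graphs whose flow lattices have the same theta series. Their cut lattices have the same Siegel theta series in all degrees up to $r$. They also share the Tutte polynomial, the adjacency spectrum and the Laplacian spectrum.

Here is the mechanism. Cut a graph along $n$ vertices, and let $R$ be one of the two pieces. A flow enters $R$ with currents $J_1,\ldots,J_n$, which are integers of sum zero. Up to an elementary factor, the contribution of $R$ to the theta series depends only on the class of these currents in the Jacobian of $R$. We build $R$ so that this class depends only on the residues of the $J_i$ modulo $n$, and so that the automorphisms of $R$ induce exactly the even permutations of the $n$ vertices. If $n$ is even, two of the residues always agree. Each class is therefore fixed by a transposition, and the theta series is unchanged when $R$ is glued back by an odd permutation. The transposition varies with the class, which is why the lattice itself can change.

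There is a second construction, special to trivalent graphs and very easy to describe. Take a bipartite trivalent graph, and replace either all its black vertices or all its white vertices by copies of $K_{2,3}$. The two resulting graphs have isospectral Albanese tori (Theorem~\ref{cubic}). This gives a $3$-connected pair on $36$ vertices.

For tropical curves there is also a positive statement: if the edge lengths are linearly independent over $\Q$, the spectrum determines the Jacobian (Theorem~\ref{generic}). Nevertheless, in every genus $g\geq 9$ the exceptions contain a locus of codimension $17$, and some spectrum is shared by $2^{\lfloor 2(g-1)/15\rfloor}$ Jacobians (Theorem~\ref{fibers}).

Regluing a symmetric piece is the rotor construction of \cite{BSST} and \cite{Tut}; see \cite{CLP} for its use with finite Jacobians. Highly connected graphs with equal Tutte polynomials were constructed in \cite{BPR}. Comparing two lattices coset by coset is the method of \cite{CS}. The new point is the torsion condition on the rotor, which reduces the infinitely many possible boundary currents to finitely many classes.

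\medskip

\noindent{\it Overview of the paper.}
Section~\ref{statesec} introduces torsion rotors, states the main theorem, and shows that regluing such a rotor preserves the theta series. Section~\ref{cubicsec} treats trivalent graphs. The main theorem is proved in Section~\ref{proofsec}. Section~\ref{fibsec} is about tropical curves, and ends with the cases that we leave open.

\subsection{Preliminaries}
Graphs are finite and connected, and carry an auxiliary orientation with source and target maps $s,t$. A \emph{metric graph} has a length $\ell(e)>0$ on each edge. When no lengths are mentioned they all equal $1$. The \emph{genus} is the first Betti number. A graph is \emph{$r$-connected} if it has more than $r$ vertices and cannot be disconnected by removing fewer than $r$ of them. We write $\Sn$ and $\An$ for the symmetric and alternating groups.

\begin{nota}{\it Flows and cuts.}
Let $\Gamma$ be a metric graph. On $C_1(\Gamma,\R)$ we use the scalar product $\langle x,y\rangle=\sum_e\ell(e)x(e)y(e)$ and the boundary map $\partial e=t(e)-s(e)$. A \emph{flow} is an element of $\ker\partial$, and $\Lambda(\Gamma)$ is the lattice of integral flows. For a function $f$ on the vertex set $V(\Gamma)$ put
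$$
df(e)=\frac{f(t(e))-f(s(e))}{\ell(e)},\qquad\text{so that}\qquad
\langle df,x\rangle=\sum_v f(v)\,(\partial x)(v).
$$
The chains $df$ thus form the orthogonal complement of the space of flows. When all lengths equal $1$, the \emph{cut lattice} is $N(\Gamma)=\{df:\ f\in\Z^{V(\Gamma)}\}$.
\end{nota}

\begin{nota}{\it Theta series.}
Let $Y$ be a variable positive definite real $k\times k$ matrix. For a $k$-tuple $x$ of vectors in a Euclidean space, with Gram matrix $G(x)$, set $\ee(x)=\exp(-\operatorname{tr}(YG(x)))$. The \emph{theta series of degree $k$} of a lattice $L$ is
$$
\theta^{(k)}_L=\sum_{x\in L^k}\ee(x).
$$
For $k=1$ we write $\theta_L=\sum_{x\in L}q^{|x|^2}$, with $0<q<1$. By Poisson summation, $\theta_L=\theta_{L'}$ if and only if the flat tori $L_\R/L$ and $L'_\R/L'$ are isospectral.
\end{nota}

We use the Torelli theorem in the following form.

\begin{fact}\label{torelli}
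Let $\Gamma$ and $\Gamma'$ be simple $3$-connected metric graphs.
\begin{enumerate}[(i)]
\item If $\Lambda(\Gamma)$ and $\Lambda(\Gamma')$ are isometric, there is a length preserving isomorphism $\Gamma\cong\Gamma'$.
\item If all lengths equal $1$ and $N(\Gamma)$ and $N(\Gamma')$ are isometric, then $\Gamma\cong\Gamma'$.
\end{enumerate}
\end{fact}

Indeed, in case (i) there is a length preserving isomorphism of cycle matroids, by \cite[Thm.~4.1.10]{CV}. In case (ii) the cycle matroids are isomorphic by the main theorem of \cite{SW}, applied to their duals. By Whitney's theorem \cite{Whi}, these isomorphisms come from isomorphisms of graphs.

\begin{nota}{\it Substitution at a vertex.}
An \emph{$n$-marked graph} is a metric graph $R$ with distinct vertices $p_1,\ldots,p_n$. Suppose that $n=3$, and let $v$ be a vertex of a loopless trivalent graph $H$. To \emph{substitute $R$ for $v$} is to delete $v$ and attach its three edges to $p_1,p_2,p_3$, in some order. We denote by $\widehat R$ the graph obtained by joining $p_1,p_2,p_3$ to one new vertex.
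\end{nota}

\begin{lemma}\label{subst}
If $H$ and $\widehat R$ are trivalent and $3$-edge connected, then substituting $R$ for a vertex of $H$ gives a simple, trivalent, $3$-connected graph.
\end{lemma}
\begin{proof}
Neither $R$ nor $H\smallsetminus v$ has an edge cut of size at most one. Otherwise one side of that cut would meet at most one of the three connecting edges, giving a cut of size at most two in $\widehat R$ or in $H$.

Now remove two edges from the new graph. If neither piece contains both, the pieces stay connected and some connecting edge survives. If one piece contains both, contract the other piece and use the hypothesis. Hence the new graph is $3$-edge connected. For a trivalent graph with more than two vertices this implies that it is simple and $3$-connected.
\end{proof}

\subsection{First reductions}
We now express the theta series of a glued graph in terms of its pieces. The computations here are standard.

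Let $R$ be $n$-marked, and let $\Z^n_0$ be the group of integer vectors of sum zero. We identify $J\in\Z^n_0$ with the $0$-chain $\sum J_ip_i$, and set
$$
Z_R(J)=\sum_{x\in C_1(R,\Z),\ \partial x=J}q^{|x|^2}.
$$
If all lengths equal $1$ and $\varphi=(\varphi_1,\ldots,\varphi_n)\in(\Z^k)^n$, we also set
$$
W_R(\varphi)=\sum_{f:V(R)\to\Z^k,\ f(p_i)=\varphi_i}\ee(df).
$$
Let $S$ be a second $n$-marked graph and let $\sigma\in\Sn$. We write $R\cup_\sigma S$ for the graph in which $p_i$ is identified with the $\sigma(i)$-th marked vertex of $S$. Put $(J\sigma)_i=J_{\sigma(i)}$, and define $\varphi\sigma$ in the same way.

\begin{lemma}\label{glue}
If $Z_R$ is $\Sn$-invariant, then $\theta_{\Lambda(R\cup_\sigma S)}$ is independent of $\sigma$. If all lengths equal $1$ and $W_R$ is $\Sn$-invariant, then $\theta^{(k)}_{N(R\cup_\sigma S)}$ is independent of $\sigma$.
\end{lemma}
\begin{proof}
A flow on the union is a pair of chains with opposite boundaries. A $k$-tuple of cuts is $df$ for a unique $\Z^k$-valued function $f$ vanishing at the first marked vertex of $S$. The two series are therefore
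$$
\sum_{J\in\Z^n_0}Z_R(J\sigma)\,Z_S(-J)
\qquad\text{and}\qquad
\sum_{\varphi:\ \varphi_1=0}W_R(\varphi\sigma)\,W_S(\varphi).\qedhere
$$
\end{proof}

Let $h_J$ be the unique real chain on $R$ of the form $du$ with $\partial h_J=J$. It is the electrical current determined by $J$, and it is linear in $J$. Let $u_\varphi:V(R)\to\R^k$ be the harmonic extension of $\varphi$. This is the unique function with $u_\varphi(p_i)=\varphi_i$ such that $\partial du_\varphi$ vanishes at the unmarked vertices.

\begin{lemma}\label{period}
We have
$$
Z_R(J)=q^{|h_J|^2}\,\vartheta_R(J),\qquad W_R(\varphi)=\ee(du_\varphi)\,\omega_R(\varphi),
$$
where $\vartheta_R(J)$ depends only on $\pm h_J$ modulo integral chains, and $\omega_R(\varphi)$ depends only on $u_\varphi$ modulo $\Z^k$-valued functions.
\end{lemma}
\begin{proof}
Write a chain with boundary $J$ as $h_J+z$. Then $z$ is a real flow, so it is orthogonal to $h_J$. The first formula holds with $\vartheta_R(J)=\sum q^{|z|^2}$, summed over the real flows $z$ such that $h_J+z$ is integral. This sum is unchanged when $h_J$ is negated or translated by an integral chain.

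Likewise write $f=u_\varphi+w$, with $w$ vanishing at the marked vertices. Every component of $dw$ is orthogonal to every component of $du_\varphi$, so the Gram matrices add. The second formula holds with $\omega_R(\varphi)=\sum\ee(dw)$, summed over those $w$ for which $u_\varphi+w$ is integral.
\end{proof}

\section{Statement of the main theorem}\label{statesec}

\subsection{Torsion rotors}
Our graphs are assembled from pieces of the following kind.

\begin{defi}
Let $R$ be an $n$-marked graph with $n\geq 3$.
\begin{enumerate}[(A)]
\item $R$ is a \emph{rotor} if every even permutation of $p_1,\ldots,p_n$ is induced by a length preserving automorphism of $R$.
\item $R$ is \emph{$m$-torsion} if $m\,h_J$ is an integral chain for every $J\in\Z^n_0$.
\end{enumerate}
\end{defi}

For $n=3$, condition (A) describes the rotors of order three of \cite{Tut}. Condition (B) says that the divisors $m(p_i-p_j)$ are principal on the metric graph $R$. By Lemma~\ref{period}, it implies that $\vartheta_R(J)$ depends only on $\pm J$ modulo $m$.

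\begin{example}\label{Kmn}
Mark the $n$ vertices on one side of the complete bipartite graph $K_{m,n}$, and orient the edges towards them. Then $h_J$ equals $J_i/m$ on each edge at $p_i$, so we have an $m$-torsion rotor. Regluing it has no effect, since odd permutations are also induced by automorphisms. However, $h_J$ does not change if we attach a new subgraph along vertices that have equal potential for all $J$. We shall use this freedom to remove the odd symmetries.
\end{example}

\begin{thm}\label{main}
For every integer $r\geq 3$ there is a constant $c$ with the following property. For every $t\geq 3$ there exist $2^{t-1}$ simple $r$-connected graphs, each with at most $ct$ edges, such that any two of them, $\Gamma$ and $\Gamma'$, satisfy the conditions below.
\begin{enumerate}
\item $\Lambda(\Gamma)$ and $\Lambda(\Gamma')$ have the same theta series, and are not isometric.
\item $N(\Gamma)$ and $N(\Gamma')$ have the same theta series of degree $k$ for every $k\leq r$, and are not isometric.
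\item $\Gamma$ and $\Gamma'$ have the same Tutte polynomial, the same adjacency spectrum and the same Laplacian spectrum.
\end{enumerate}
\end{thm}

The proof is given in Section~\ref{proofsec}.

\subsection{Some properties of rotors}

\begin{prop}\label{key}
Let $R$ be an $n$-torsion rotor with $n$ marked vertices, and assume that $n\not\equiv 1\pmod 4$. Then $Z_R$ is $\Sn$-invariant.
\end{prop}
\begin{proof}
Both $|h_J|^2$ and $\vartheta_R(J)$ are $\An$-invariant. The group $\An$ acts irreducibly on the real vector space $\Z^n_0\otimes\R$. Hence the quadratic form $|h_J|^2$ is a multiple of $\sum J_i^2$, and is $\Sn$-invariant.

It remains to find, for each $J$, one odd permutation $\tau$ such that $\vartheta_R(J\tau)=\vartheta_R(J)$, since every odd permutation is $\tau\rho$ with $\rho$ even. By Lemma~\ref{period} it is enough to have
$$
J\tau\equiv\pm J\pmod n.
$$
If $J_i\equiv J_j$ for some $i\neq j$, take $\tau=(i\,j)$.

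Otherwise the $J_i$ run through all the residues modulo $n$. Their sum is zero, so $n$ divides $n(n-1)/2$. Thus $n$ is odd, and hence $n\equiv 3\pmod 4$. There is a unique $\tau$ with $J\tau\equiv -J$. It is a product of $(n-1)/2$ disjoint transpositions, so it is odd.
\end{proof}

The next lemma is the classical rotor argument, and needs no torsion hypothesis.

\begin{lemma}\label{tutte}
Let $R$ be a rotor with $n\geq 4$ marked vertices, no two of them adjacent. Then the Tutte polynomial, the adjacency spectrum and the Laplacian spectrum of $R\cup_\sigma S$ are independent of $\sigma$.
\end{lemma}
\begin{proof}
The Tutte polynomial is determined by the numbers of spanning subgraphs with given numbers of edges and components. A spanning subgraph of $R$ enters this count through three data: its number of edges, its number of components without marked vertices, and the partition $P$ it induces on the marked vertices. The number of subgraphs with given data is invariant under the action of $\An$ on $P$. Every $P$ has either a block with at least two elements or two singletons, so it is fixed by a transposition. That number is therefore $\Sn$-invariant, which proves the first claim.

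Let $A$ and $D$ be the adjacency and degree matrices of the union, and put $M=xI+yD-A$. Compute $\det M$ by taking the Schur complement of the block indexed by the unmarked vertices of $R$. This block does not depend on $\sigma$. The remaining contribution of $R$ is an $n\times n$ matrix, indexed by the marked vertices and invariant under $\An$. As $\An$ is doubly transitive, this matrix is invariant under $\Sn$. So $\det M$ is independent of $\sigma$, and we conclude by taking $y=0$ and $y=1$.
\end{proof}

\section{Trivalent graphs: a second construction}\label{cubicsec}

\subsection{Exchanging the colours}
Let $K=K_{2,3}$, marked at its three bivalent vertices. If $H$ is trivalent and $U\subset V(H)$, we denote by $H_U$ the result of substituting $K$ for every vertex in $U$.

\begin{thm}\label{cubic}
Let $H$ be a simple, trivalent, $3$-connected, bipartite graph with colour classes $U$ and $U'$. Then $H_U$ and $H_{U'}$ are simple, trivalent and $3$-connected, and
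$$
\theta_{\Lambda(H_U)}=\theta_{\Lambda(H_{U'})}.
$$
The two lattices are isometric if and only if some automorphism of $H$ exchanges $U$ and $U'$.
\end{thm}
\begin{proof}
Since $\widehat K=K_{3,3}$, the first assertion follows from Lemma~\ref{subst}.

A vector $J\in\Z^3_0$ has $o(J)$ odd entries, where $o(J)$ is $0$ or $2$. By Example~\ref{Kmn}, $K$ is $2$-torsion and $|h_J|^2=\frac12\sum J_i^2$. The automorphisms of $K$ permute the three nonzero classes of $\Z^3_0/2\Z^3_0$ transitively. Hence $\vartheta_K$ takes one value $\vartheta_0$ on the zero class and one value $\vartheta_1$ on the others, and Lemma~\ref{period} gives
$$
Z_K(J)=\vartheta_0\,(\vartheta_1/\vartheta_0)^{o(J)/2}\,q^{(J_1^2+J_2^2+J_3^2)/2}.
$$

An integral flow on $H_U$ consists of a flow $x\in\Lambda(H)$ and, in each copy of $K$, an integral chain whose boundary is prescribed by $x$. Every edge of $H$ has exactly one end in $U$. Writing $o(x)$ for the number of edges on which $x$ is odd, we get
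$$
\theta_{\Lambda(H_U)}=\vartheta_0^{\#U}\sum_{x\in\Lambda(H)}(\vartheta_1/\vartheta_0)^{o(x)/2}\,q^{3|x|^2/2}.
$$
As $\#U=\#U'$, the right hand side is the same for $U'$.

A circuit of $H_U$ not contained in a copy of $K$ projects to a circuit of $H$, and so has length at least $8$. The copies of $K$ are thus the connected components of the union of all circuits of length $4$. Contracting them recovers the pair $(H,U)$. Therefore $H_U\cong H_{U'}$ if and only if $(H,U)\cong(H,U')$, and Fact~\ref{torelli} completes the proof.
\end{proof}

\begin{example}
Start from the prism over a $2s$-gon, with $s\geq 2$, and substitute $K$ for a single vertex. The resulting graph $H$ is bipartite, trivalent and $3$-connected, and has $4s+4$ vertices. It has exactly one pair of vertices with the same three neighbours, namely the unmarked vertices of $K$. These have the same colour, so no automorphism of $H$ exchanges the colours.

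We obtain a pair of non-isomorphic $3$-connected trivalent graphs on $12s+12$ vertices with isospectral Albanese tori. Starting from the cube gives $36$ vertices and genus $19$.
\end{example}

\section{Proof of the Main Theorem}\label{proofsec}
Throughout this section $r$ is fixed and $n=2^r+2$. We first construct the rotor. We then attach $t$ copies of it to a graph with almost no symmetry, and show that the parities of the gluings can be read off from the result.

\subsection{Construction of the rotor}
Let $R_n$ be the simple graph with vertices
$$
p_i,\quad w_i,\quad c_j,\quad m_{ij},\quad b_{\pi,s}
\qquad(1\leq i,j,s\leq n,\ \ \pi\in\An)
$$
and with the following edges.
\begin{enumerate}[(a)]
\item $m_{ij}$ is joined to $p_i$ and to $c_j$, for all $i,j$.
\item Each set $M_i=\{m_{i1},\ldots,m_{in}\}$ is a clique, and $w_i$ is joined to $m_{ij}$ for every $j\neq i$.
\item Each set $B_\pi=\{b_{\pi,1},\ldots,b_{\pi,n}\}$ is a clique, and $b_{\pi,s}$ is joined to $c_{\pi(1)},\ldots,c_{\pi(s)}$.
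\end{enumerate}
The marked vertices are $p_1,\ldots,p_n$.

The edges (a) will carry all the current. The edges (b) tie $p_i$ to $c_i$, and the edges (c) record the even orderings of the $c_j$. In the language of \cite{BN}, $R_n$ has a harmonic morphism of degree $n$ onto a subdivided star, which contracts the edges (b) and (c).

\begin{lemma}\label{Rn}
$R_n$ is a rotor. The function $Z_{R_n}$ is $\Sn$-invariant, and so is $W_{R_n}$ in every degree $k\leq r$.
\end{lemma}
\begin{proof}
A permutation $\rho\in\An$ acts on $R_n$ by permuting the indices $i$ and $j$ simultaneously and sending $b_{\pi,s}$ to $b_{\rho\pi,s}$. So $R_n$ is a rotor.

Given $J\in\Z^n_0$, let $u$ be $2J_i/n$ at $p_i$, be $J_i/n$ on $M_i\cup\{w_i\}$, and be $0$ elsewhere. Then $du$ equals $J_i/n$ along each path $c_j\to m_{ij}\to p_i$, and vanishes on the edges (b) and (c). Its boundary is $J_i$ at $p_i$, is $-\sum_iJ_i/n=0$ at $c_j$, and is $0$ elsewhere. Hence $h_J=du$, and $R_n$ is $n$-torsion. As $n$ is even, Proposition~\ref{key} shows that $Z_{R_n}$ is $\Sn$-invariant.

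Now let $\varphi\in(\Z^k)^n$ have mean $\bar\varphi$. The harmonic extension $u_\varphi$ equals $(\varphi_i+\bar\varphi)/2$ on $M_i\cup\{w_i\}$, and equals $\bar\varphi$ at all the vertices $c_j$ and $b_{\pi,s}$. The Gram matrix of $du_\varphi$ is
$$
\frac n2\sum_{i=1}^n(\varphi_i-\bar\varphi)(\varphi_i-\bar\varphi)^{\mathsf T},
$$
which is $\Sn$-invariant. Since $n>2^k$, there are $i\neq j$ with $\varphi_i\equiv\varphi_j\pmod 2$. Put $\tau=(i\,j)$. The vectors $\varphi\tau$ and $\varphi$ have the same mean, so $u_{\varphi\tau}-u_\varphi$ is integral. By Lemma~\ref{period} we get $W_{R_n}(\varphi\tau)=W_{R_n}(\varphi)$. Together with $\An$-invariance, this proves the last claim.
\end{proof}

\begin{nota}{\it The graphs $\Gamma_\epsilon$.}
Fix $t\geq 3$. Let $S$ be the graph on $\{1,\ldots,nt\}$ in which $i$ and $j$ are adjacent when $0<|i-j|\leq n$. Divide its vertices into $t$ consecutive intervals $T_1,\ldots,T_t$ of size $n$.

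For $\epsilon\in\{\pm1\}^t$, let $\Gamma_\epsilon$ be obtained by attaching a copy of $R_n$ along each $T_a$. If $\epsilon_a=1$ we identify $p_1,\ldots,p_n$ with the elements of $T_a$ in increasing order. If $\epsilon_a=-1$ we do the same after exchanging $p_1$ and $p_2$. The graph $\Gamma_\epsilon$ is simple and has at most $ct$ edges, where $c=n^2+\#E(R_n)$.
\end{nota}

\begin{lemma}\label{conn}
$\Gamma_\epsilon$ is $(n-1)$-connected.
\end{lemma}
\begin{proof}
Remove at most $n-2$ vertices. Consecutive surviving vertices of $S$ differ by less than $n$, so what remains of $S$ is connected.

Consider one copy of $R_n$. A surviving $c_j$ is joined to $S$ by the $n$ paths $c_j,m_{ij},p_i$. These meet only at $c_j$, so one of them is intact. Each clique $M_i$ is matched to $\{c_1,\ldots,c_n\}$ by the $n$ disjoint edges $m_{ij}c_j$, one of which is intact. The same holds for $B_\pi$, using the edges $b_{\pi,s}c_{\pi(s)}$. Finally, $w_i$ keeps at least one of its $n-1$ neighbours in $M_i$.
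\end{proof}

\subsection{Recovering the signs from the graph}

\begin{prop}\label{signs}
For each $\epsilon$ there are at most two vectors $\epsilon'$ with $\Gamma_{\epsilon'}\cong\Gamma_\epsilon$.
\end{prop}
\begin{proof}
Let $O(\epsilon)$ be the set of all orderings of the intervals $T_a$, for $1\leq a\leq t$, whose sign relative to the increasing order is $\epsilon_a$. Clearly $O(\epsilon)$ determines $\epsilon$.

\smallskip
\noindent{\bf Step 1.} {\it An isomorphism $\Gamma_\epsilon\to\Gamma_{\epsilon'}$ restricts to an automorphism of $S$ that maps $O(\epsilon)$ onto $O(\epsilon')$.}

We describe $S$ and $O(\epsilon)$ in terms of the abstract graph $\Gamma_\epsilon$. The vertices of degree $n-1$ are exactly the vertices $w_i$ of the various copies, since all others have degree at least $n$.

Fix one such $w_i$. Exactly three vertices are adjacent to all its neighbours: $w_i$ itself, $m_{ii}$ and $p_i$. Their degrees are $n-1$, $n+1$ and at least $2n$, so they can be told apart. Moreover $c_i$ is the only neighbour of $m_{ii}$ that is neither $p_i$ nor adjacent to $w_i$.

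We have thus recovered the induced subgraph $S$, the vertices of types $w$, $m$ and $c$, and the bijection $p_i\mapsto c_i$. The remaining vertices induce the disjoint union of the cliques $B_\pi$. The vertices of $B_\pi$ have nested sets of neighbours of type $c$, of sizes $1,\ldots,n$. These determine the sequence $(c_{\pi(1)},\ldots,c_{\pi(n)})$, and hence $(p_{\pi(1)},\ldots,p_{\pi(n)})$. The sequences obtained from all the cliques form the set $O(\epsilon)$.

\smallskip
\noindent{\bf Step 2.} {\it $S$ has only two automorphisms.}

The only vertices of degree $n$ in $S$ are $1$ and $nt$. After composing with the reversal if necessary, an automorphism fixes $1$. Since $t\geq 3$, the neighbours $2,\ldots,n+1$ of $1$ have the distinct degrees $n+1,\ldots,2n$, so they are fixed. Suppose that $1,\ldots,m$ are fixed, with $n+1\leq m<nt$. Then $m+1$ is fixed too, being the only neighbour of $m+1-n$ greater than $m$.

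\smallskip
By the two steps there are at most two possibilities for $O(\epsilon')$.
\end{proof}

\subsection{End of the proof}
Changing one entry of $\epsilon$ amounts to regluing one copy of $R_n$ to the rest of the graph. By Lemmas~\ref{glue} and~\ref{Rn}, the series $\theta_{\Lambda(\Gamma_\epsilon)}$ does not depend on $\epsilon$, and neither does $\theta^{(k)}_{N(\Gamma_\epsilon)}$ for $k\leq r$. By Lemma~\ref{tutte} the same is true of the Tutte polynomial and of the two spectra.

By Proposition~\ref{signs} we can select $2^{t-1}$ pairwise non-isomorphic graphs among the $\Gamma_\epsilon$. They are $r$-connected by Lemma~\ref{conn}. By Fact~\ref{torelli}, no two of them have isometric flow lattices or isometric cut lattices. This proves Theorem~\ref{main}. \qed

\section{The fibers of the theta map}\label{fibsec}

\subsection{Injectivity at very general curves}
By a \emph{tropical curve} of genus $g\geq 2$ we mean a metric graph of genus $g$ whose vertices have valence at least $3$. Their moduli space has dimension $3g-3$, and its maximal cones correspond to trivalent graphs. We study the map $\Gamma\mapsto\theta_{\Lambda(\Gamma)}$ on this space.

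\begin{defi}
A tropical curve $\Gamma$ is \emph{audible} if $\Lambda(\Gamma')$ is isometric to $\Lambda(\Gamma)$ for every tropical curve $\Gamma'$ with $\theta_{\Lambda(\Gamma')}=\theta_{\Lambda(\Gamma)}$.
\end{defi}

The following result is the counterpart of Wolpert's theorem \cite{Wol} on the Jacobian locus. Its hypothesis is the one used in \cite{GS} for the Laplacian of the metric graph itself.

\begin{thm}\label{generic}
Let $\Gamma$ be a metric graph whose edge lengths are linearly independent over $\Q$. If a lattice $L$ has the same set of norms as $\Lambda(\Gamma)$, then $L$ is isometric to $\Lambda(\Gamma)$. In particular, tropical curves with such lengths are audible.
\end{thm}
\begin{proof}
For $y\in L$ there is a unique expression $|y|^2=\sum_e\ell(e)Q_e(y)$ with $Q_e(y)\in\Q$, and each $Q_e$ is a quadratic form on $L$. By hypothesis there is $x\in\Lambda(\Gamma)$, depending on $y$, with $Q_e(y)=x(e)^2$ for all $e$. So $Q_e$ takes only square values.

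Suppose that $Q_e$ has rank at least $2$. Choose $Q_e$-orthogonal vectors $y,y'\in L$ with nonzero values $a^2$ and $b^2$. Then $Q_e(by+ay')=2a^2b^2$ is not a square, a contradiction. Hence $Q_e$ has rank at most $1$, and since its values are squares, $Q_e=\lambda_e^2$ for a homomorphism $\lambda_e:L\to\Z$. We obtain an isometric embedding
$$
\lambda=(\lambda_e):L\longrightarrow C_1(\Gamma,\Z).
$$

Each $\lambda(y)$ becomes a flow after the signs of some coordinates are changed. There are finitely many choices of signs, and $L\otimes\Q$ is not a finite union of proper subspaces. So one choice works for all $y$, and we may assume that $\lambda(L)\subset\Lambda(\Gamma)$.

Let $z$ be the flow around a circuit, and choose $y\in L$ with $|y|^2=|z|^2$. Then $\lambda(y)$ is a flow whose coordinates have the same absolute values as those of $z$, so $\lambda(y)=\pm z$. Circuits generate $\Lambda(\Gamma)$, hence $\lambda(L)=\Lambda(\Gamma)$.
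\end{proof}

\subsection{Cardinality of the fibers and dimension of the exceptional locus}
To find large families of curves that are not audible, we use a small trivalent rotor.

\begin{example}\label{X}
Fix $\alpha,\beta,\gamma,\delta>0$. Let $X$ be the metric graph with vertices $o_i,u_i,v_i,w_i,p_i$, for $i\in\Z/3\Z$, and with the following seven edges for each $i$.
$$
\begin{array}{c|ccccccc}
\text{edge}&o_iu_i&o_{i+1}v_i&o_{i+2}w_i&u_iv_i&v_iw_i&u_ip_i&w_ip_i\\ \hline
\text{length}&\alpha&\alpha&\alpha+\gamma&\beta&\gamma&\gamma+2\delta&\delta\\
3h_J&J_i&J_i&J_i&0&J_i&J_i&2J_i
\end{array}
$$
It has $21$ edges and genus $7$. We mark $p_0,p_1,p_2$. The shift $i\mapsto i+1$ shows that $X$ is a rotor.

To check the last row, note that the chain it describes has boundary $3J$. It is also of the form $df$, where $f$ takes the values
$$
0,\quad \alpha J_i,\quad \alpha J_i,\quad (\alpha+\gamma)J_i,\quad (\alpha+\gamma+2\delta)J_i
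$$
at $o_i,u_i,v_i,w_i,p_i$ respectively. Thus $X$ is $3$-torsion, and $Z_X$ is $\mathfrak S_3$-invariant by Proposition~\ref{key}.
\end{example}

\begin{thm}\label{fibers}
Let $g$ and $t$ be integers with $1\leq t\leq 2(g-1)/15$. There is a family of dimension $3g-3-17t$ of trivalent $3$-connected tropical curves of genus $g$, each of which belongs to a set of $2^t$ such curves whose Jacobians are isospectral and pairwise non-isometric.
\end{thm}
\begin{proof}
Put $h=g-7t$. The hypothesis says that $2h-2\geq t\geq 1$. Choose a trivalent $3$-edge connected graph $H$ of genus $h$, for instance the theta graph, $K_4$, or a prism. It has $2h-2$ vertices. Substitute a copy of $X$ for $t$ of them, giving each copy its own four parameters and giving the edges of $H$ arbitrary lengths.

For each copy fix two orders of attachment that differ by a transposition. This gives $2^t$ metric graphs of genus $g$. They are simple, trivalent and $3$-connected, by Lemma~\ref{subst} and Lemma~\ref{Xlemma}(i) below. By Lemma~\ref{glue} and Example~\ref{X}, their flow lattices have the same theta series. The number of parameters is
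$$
(3h-3)+4t=3g-3-17t.
$$
Each parameter is the length of an edge, so the map to the moduli space is finite-to-one.

Now require the six lengths occurring in each copy of $X$, and the lengths of the edges of $H$, to be $6t+3h-3$ distinct numbers. This removes finitely many hyperplanes. A length preserving isomorphism between two of our graphs then maps each edge of $H$ to itself and each copy of $X$ to itself. If some copy were attached differently in the two graphs, we would get a length preserving automorphism of $X$ inducing a transposition of its marked vertices. Lemma~\ref{Xlemma}(ii) excludes this. By Fact~\ref{torelli}, the $2^t$ lattices are pairwise non-isometric.
\end{proof}

It remains to verify the two properties of $X$ used above.

\begin{lemma}\label{Xlemma}
\begin{enumerate}[(i)]
\item $\widehat X$ is trivalent and $3$-edge connected.
\item If $\alpha,\beta,\gamma,\delta,\alpha+\gamma,\gamma+2\delta$ are distinct, every length preserving automorphism of $X$ induces an even permutation of the marked vertices.
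\end{enumerate}
\end{lemma}
\begin{proof}
Let $O$ consist of $o_0,o_1,o_2$ and the new vertex of $\widehat X$. The other vertices form the three squares $p_iu_iv_iw_i$, and each square is joined to $O$ by a perfect matching. So $\widehat X$ is trivalent.

Remove two edges. One square is untouched together with its matching, so $O$ lies in a single component. Every vertex of a square has three edge-disjoint paths to $O$, one direct and one through each of its neighbours in the square. It therefore lies in that component too. This proves (i).

The marked vertices are the bivalent vertices of $X$, so an automorphism sends $p_i$ to $p_{\sigma(i)}$ for some permutation $\sigma$. Following the edges of lengths $\gamma+2\delta$ and $\alpha$ from $p_i$ leads to $o_i$. Following those of lengths $\delta$ and $\alpha+\gamma$ leads to $o_{i+2}$. Hence $o_i\mapsto o_{\sigma(i)}$ and $o_{i+2}\mapsto o_{\sigma(i)+2}$. This gives $\sigma(i+2)=\sigma(i)+2$, so $\sigma$ is a translation of $\Z/3\Z$, which is even.
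\end{proof}

\begin{cor}
Every tropical curve of genus at most $3$ is audible. For $g\geq 9$, the curves that are not audible lie in a countable union of cones of codimension at least $1$, and include a family of codimension $17$. Moreover, for $g\geq 9$ there exist $2^{\lfloor 2(g-1)/15\rfloor}$ graphs of genus $g$, with all lengths equal to $1$, whose Albanese tori are isospectral and pairwise non-isometric.
\end{cor}
\begin{proof}
A lattice of rank at most $3$ is determined by its theta series \cite{Sch2}. The second statement combines Theorem~\ref{generic} with the case $t=1$ of Theorem~\ref{fibers}. For the last one, take $t$ maximal in Theorem~\ref{fibers}, choose integer parameters off the removed hyperplanes, and subdivide each edge into edges of length $1$.
\end{proof}

\begin{remark}
Three refinements of the problem remain open. We do not know whether every tropical curve of genus $4\leq g\leq 8$ is audible. We do not know whether there are $3$-connected planar examples. Finally, Proposition~\ref{key} applies only in degree one, and we do not know whether $\theta^{(2)}_{\Lambda(\Gamma)}$ determines a $3$-connected graph $\Gamma$.
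\end{remark}

\end{document}
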